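\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\newcommand{\MRto}{\xrightarrow[\text{MR}]{}}
\newcommand{\sq}{^{[2]}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\size}{size}

\title{A characterisation of canonically Ramsey sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite set \(A\subset\R^d\) is \emph{canonically Ramsey} if, for some \(n\), every colouring of \(\R^n\), however many colours it uses, contains a monochromatic or rainbow congruent copy of \(A\). Randall Shaw proved that cuboids have this property. Sagdeev extended this to all Ramsey sets and announced it for \(\{0,1,2\}\), leaving open the problem of characterising such sets. We prove that \(A\) is canonically Ramsey if and only if an explicit linear system attached to \(A\) has a monochromatic or rainbow solution under every partial colouring. We deduce that one can force a monochromatic copy of any given Ramsey set or a rainbow copy of any given finite set, and that every set of \(d+2\) points in general position in \(\R^d\) is canonically Ramsey. We also find a set \(A\) which is not canonically Ramsey, although it is Ramsey for \(|A|\) colours.
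\end{abstract}

\section{Introduction}

A \emph{configuration} is a non-empty finite subset of a Euclidean space, and a \emph{copy} is a congruent copy. The notation
\[\R^n\xto{r}A\]
means that every \(r\)-colouring of \(\R^n\) contains a monochromatic copy of \(A\). We call \(A\) \emph{\(r\)-Ramsey} if this holds for some \(n\), and \emph{Ramsey} if it is \(r\)-Ramsey for every \(r\). Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{egmrss} proved that Ramsey sets lie on spheres. P\'alv\"olgyi \cite{palvolgyi} recently disproved the converse, and a preprint of OpenAI \cite{openai} characterises the Ramsey sets by a condition in \(\R\otimes_\Q\R\).

When the number of colours is unrestricted, one also allows \emph{rainbow} copies, whose points have pairwise distinct colours. The notation
\[\R^n\MRto(A,B)\]
means that every colouring of \(\R^n\) contains a monochromatic copy of \(A\) or a rainbow copy of \(B\). We call \(A\) \emph{canonically Ramsey} if \(\R^n\MRto(A,A)\) for some \(n\).

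This subject began with Mao, Ozeki, and Wang \cite{mow}. After results on triangles, hypercubes, and rectangles \cite{chengxu,gst,fang}, Randall Shaw \cite{cuboids} proved that every cuboid is canonically Ramsey. Simplices \cite{gsxy}, their products \cite{products}, and regular polygons of prime order \cite{pentagon} followed. Sagdeev \cite{sagdeev} then proved that \(\R^n\MRto(A,B)\) for some \(n\) whenever \(A\) and \(B\) are both Ramsey. He also announced, with a sketch of a proof, that the non-Ramsey set \(\{0,1,2\}\) is canonically Ramsey, answering two questions from \cite{cuboids}. He left the characterisation of canonically Ramsey sets open. We give a characterisation, and indeed do so for pairs \((A,B)\).

Write \(a\sq=a\otimes a\), let \(T\) be the subring of \(\R\otimes_\Q\R\) spanned over \(\Q\) by these squares, and let \(m:T\to\R\) be the ring homomorphism induced by \(a\otimes b\mapsto ab\). A \emph{form} on a finite-dimensional real vector space \(V\) is a function \(q:V\to T\) given by a finite sum
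\[q(x)=\sum_j c_j\,\ell_j(x)\sq,\qquad c_j\in\Q,\quad \ell_j:V\to\R\text{ affine}.\]
We write \(\bar q\) for the homogeneous quadratic part of the real polynomial \(m\circ q\). For \(A\subset\R^d\),
\begin{itemize}
\item a \emph{pattern} of \(A\) is a family \((q(a))_{a\in A}\), where \(q\) is a form with \(\bar q(x)=|x|^2\);
\item a \emph{real pattern} of \(A\) is a family \((|a|^2+\ell(a))_{a\in A}\), where \(\ell:\R^d\to\R\) is affine.
\end{itemize}
Both notions depend only on the congruence class of \(A\). The patterns make up an affine subspace of the rational vector space \(T^A\), so they are the solutions of a linear system, as are the real patterns. For instance, the real patterns of \(\{0,1,2\}\) are the solutions of \(y_0-2y_1+y_2=2\).

A \emph{partial colouring} may leave some elements uncoloured. A family \((t_a)_{a\in A}\) is \emph{monochromatic} if its entries are all coloured, with one colour. It is \emph{rainbow} if there are no indices \(a\neq a'\) for which \(t_a\) and \(t_{a'}\) are coloured alike. In particular, a rainbow family may repeat an uncoloured value. Finally, \(A\) is \emph{tame} if either its coordinates are algebraic, or, for each \(a\in A\), the other points of \(A\) can be covered by two hyperplanes missing \(a\).

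\begin{theorem}\label{thm:main}
Let \(A\) and \(B\) be configurations with \(|A|\geq2\).
\begin{enumerate}
\item[(i)] \(\R^n\MRto(A,B)\) for some \(n\) if and only if every partial colouring of \(T\) admits a monochromatic pattern of \(A\) or a rainbow pattern of \(B\).
\item[(ii)] \(A\) is \(r\)-Ramsey if and only if every \(r\)-colouring of \(T\) admits a monochromatic pattern of \(A\).
\item[(iii)] For tame configurations, both statements remain true with \(\R\) in place of \(T\) and real patterns in place of patterns.
\end{enumerate}
\end{theorem}

Thus if a tame set is not canonically Ramsey, this is witnessed by a colouring in which each sphere about the origin is either monochromatic or consists of points whose colours are used nowhere else.

Our first application removes the hypothesis on \(B\) from Sagdeev's theorem.

\begin{theorem}\label{thm:anyB}
If \(A\) is Ramsey and \(B\) is any configuration, then \(\R^n\MRto(A,B)\) for some \(n\).
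\end{theorem}

Our second concerns sets which are typically not spherical, and so not Ramsey. Points of \(\R^d\) are in \emph{general position} if any \(d+1\) of them are affinely independent.

\begin{theorem}\label{thm:general}
Every set of \(d+2\) points in general position in \(\R^d\) is canonically Ramsey, and so is every set of four points not all on a line. Moreover, every set of three collinear points is \(3\)-Ramsey.
\end{theorem}

In particular, every set of at most three points is canonically Ramsey. The set \(\{0,1,2,3\}\) is not \(3\)-Ramsey \cite{egmrss}, and hence is not canonically Ramsey, so we can neither replace \(d+2\) by \(d+3\) nor allow all sets of four points. The last assertion is also sharp, as \(\{0,1,2\}\) is not \(4\)-Ramsey \cite{egmrss}.

\section{Overview}

We will work with copies that preserve a form, and not just distances. A \emph{space} is a pair \((V,q)\), where \(q\) is a form on \(V\) and \(\bar q\) is positive definite. We give it the Euclidean norm \(|x|^2=\bar q(x)\). An \emph{embedding} of \((V,q)\) in \((V',q')\) is an affine map \(\iota:V\to V'\) with \(q'\circ\iota=q\). Embeddings are isometric. A product of spaces carries the sum of their forms.

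A \emph{labelled configuration} \(X\) is a space \((V,q)\) together with a finite subset of \(V\), also denoted by \(X\). Its \emph{levels} are the sets
\[X_t=\{x\in X:q(x)=t\}.\]
A \emph{labelled copy} of \(X\) in \(Y\) is a set \(\iota(X)\subset Y\), where \(\iota\) is an embedding of the ambient spaces. A level of a coloured copy is \emph{isolated} if none of its points shares a colour with any other point of that copy. Theorem \ref{thm:main} will follow from this canonical theorem.

\begin{theorem}\label{thm:levels}
For every labelled configuration \(X\), there is a labelled configuration \(Y\) such that every colouring of \(Y\) contains a labelled copy of \(X\) in which each level is monochromatic or isolated.
\end{theorem}

Both alternatives pass to labelled sub-copies, so we may treat the levels one at a time. For this we need a Ramsey witness for a single level which is itself a single level.

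\begin{lemma}\label{lem:W}
Let \(Z\) be a labelled configuration with \(Z=Z_0\), and let \(r\geq1\). Then there is a labelled configuration \(W\) with \(W=W_0\) such that every \(r\)-colouring of \(W\) contains a monochromatic labelled copy of \(Z\).
\end{lemma}

We prove this in Section \ref{sec:W}, following the scheme of \cite{openai}. We find signed weights on affine functions, turn them into group words with equal values but very different scales, and apply the Hales--Jewett theorem through ultrafilters. The additional task is to preserve the whole form. Lemma \ref{lem:weights} below can be read off from \cite[\S\S3--4]{openai}, but we include a different, short proof, so that no result of that preprint is assumed.

In Section \ref{sec:main} we pass to arbitrarily many colours. To separate the colours of two points, we hold one fixed and move the other over a small copy of \(W\). Copies sharing a point are used in this way in \cite{gst,sagdeev}. If this fails, then we find a small monochromatic copy of the level, and the product argument of \cite{gst,cuboids,gsxy} restores its scale. A precedent for working level by level is the treatment of \(\{0,1,2\}\) in \cite{sagdeev}, where concentric spheres are made monochromatic in turn.

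Once Theorem \ref{thm:main} is proved, Theorem \ref{thm:general} becomes a statement about a single linear equation, which we prove in Section \ref{sec:general} using Kneser's theorem on sumsets.

We write \(a\odot b=\frac14\big((a+b)\sq-(a-b)\sq\big)=\frac12(a\otimes b+b\otimes a)\). Thus \(\ell\odot\ell'\) is a form for all affine \(\ell,\ell'\). Constants are forms, and since \(a\sq\ell\sq=(a\ell)\sq\), so is the product of a form with an element of \(T\).

\section{Constructing \(W\)}\label{sec:W}

Throughout this section, \(Z\) is a non-empty finite subset of a space \((V,q)\), and \(q\) vanishes on \(Z\). Let \(\Lambda\) be the additive group of real affine functions on \(V\), and let \(|\ell|\) be the length of the gradient of \(\ell\in\Lambda\). We identify finitely supported functions \(\nu:\Lambda\to\Q\) with elements \(\sum\nu(\ell)\delta_\ell\) of the group algebra \(\Q[\Lambda]\). Write \(\|\nu\|=\sum|\nu(\ell)|\,|\ell|^2\), and let \(\nu_-\) be the negative part of \(\nu\). Evaluation at \(z\) induces a ring homomorphism \(E_z:\Q[\Lambda]\to\Q[\R]\).

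\begin{lemma}\label{lem:weights}
For each \(\eta>0\), there is \(\nu\in\Q[\Lambda]\) such that \(\sum\nu(\ell)\ell\sq=q\), \(\|\nu_-\|<\eta\), and \(E_z\nu=0\) for all \(z\in Z\).
\end{lemma}
\begin{proof}
We first show that the expression \(q=\sum c_j\ell_j\sq\) can be chosen with \(\sum_{c_j<0}|c_j||\ell_j|^2<\eta\). Start from any expression, take orthonormal coordinates, and let \(\varepsilon>0\) be a small rational. Write \(\ell_j=g_j+h_j\), where \(g_j\) is linear with rational coefficients and \(|h_j|<\varepsilon^2\). The rational quadratic form \(\sum c_jg_j^2\) is close to \(|x|^2\), so is positive definite. By completing squares over \(\Q\), we can rewrite \(\sum c_jg_j\sq\) with positive coefficients. What remains is
\[\sum_jc_j\Big((\varepsilon g_j+h_j/\varepsilon)\sq-(\varepsilon g_j)\sq-(h_j/\varepsilon)\sq+h_j\sq\Big),\]
in which every gradient is \(O(\varepsilon)\). This gives the expression we want.

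Using this expression, set \(\nu_0=\frac12\sum c_j(\delta_{\ell_j}+\delta_{-\ell_j}-2\delta_0)\), so that \(\|(\nu_0)_-\|<\eta\). The \emph{\(i\)th moment} of \(\nu\) is \(\sum\nu(\ell)\ell^{\otimes i}\), with tensors taken over \(\Q\). The moments of \(\nu_0\) of orders \(0\) and \(1\) vanish, and any \(\nu\) with the same second moment as \(\nu_0\) has \(\sum\nu(\ell)\ell\sq=q\).

Let \(k=|Z|+2\), and define the linear map \(D_n\) by \(D_n\delta_\ell=\delta_{n\ell}\). For integers \(i\geq3\) and \(n\geq2\), the operation
\[\nu\longmapsto\frac{\nu-n^{-i}D_n\nu}{1-n^{2-i}}\]
kills the \(i\)th moment, preserves the second, and multiplies the others by scalars. The change it makes tends to zero in \(\|\cdot\|\) as \(n\to\infty\). Applying it for \(i=3,\dots,k\) in turn, we obtain \(\nu_1\) with \(\|(\nu_1)_-\|<\eta\), with the same second moment as \(\nu_0\), and with all other moments of order at most \(k\) zero.

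For \(z\in Z\), the second moment of \(E_z\nu_1\) is \(q(z)=0\), so all its moments of order at most \(k\) vanish. Its support generates a free abelian group. Choosing a basis, we may view \(E_z\nu_1\) as a Laurent polynomial vanishing to order at least \(k\) at \((1,\dots,1)\). It is therefore a rational combination of terms
\[\delta_a(\delta_{a_1}-1)\cdots(\delta_{a_k}-1),\qquad a,a_i\in\R.\]
Lift each term to \(\Q[\Lambda]\) as follows. For each \(z'\in Z\setminus\{z\}\), choose a different index \(i<k\), and replace \(a_i\) by an affine function equal to \(a_i\) at \(z\) and to \(0\) at \(z'\). Regard the remaining numbers as constant functions. The lift is sent to the original term by \(E_z\), and to zero by every other \(E_{z'}\). Summing over all terms and all \(z\), we get \(\omega\) with \(E_z\omega=E_z\nu_1\) for every \(z\in Z\). As \(k\geq3\), the moments of \(\omega\) of order at most \(2\) vanish.

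Each term of \(\omega\) has a factor \(\delta_c-1\) with \(c\) constant. Let \(\kappa\) be the product of \(\frac1n\sum_{i=0}^{n-1}\delta_{ic}\) over these finitely many \(c\), and set \(\nu=\kappa(\nu_1-\omega)\). Then \(E_z\nu=0\) for all \(z\in Z\). Since the moments of \(\nu_1-\omega\) of orders \(0\) and \(1\) vanish, \(\nu\) has the required second moment. Finally, \(\kappa\) is a probability measure on constant functions, so \(\|(\kappa\nu_1)_-\|\leq\|(\nu_1)_-\|\), while \(\|\kappa\omega\|=O(1/n)\) by telescoping. Hence \(\|\nu_-\|<\eta\) for large \(n\).
\end{proof}

Let \(G\) be the free group on symbols \([a]\) for \(a\in\R\setminus\{0\}\), and put \([0]=1\). A \emph{word} \(w\) is a finite sequence of \emph{constants}, which are elements of \(G\), and \emph{columns}, which are elements of \(\Lambda\). Its \emph{value} \(w(x)\in G\) is obtained by replacing each column \(\ell\) by \([\ell(x)]\) and multiplying. Columns are never inverted. Summing over the columns, we define
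\[\cost(w)=\sum\ell\sq,\qquad\size(w)=\sum|\ell|^2.\]
For rational \(s>0\), we may \emph{rescale} words by \([a]\mapsto[sa]\) and \(\ell\mapsto s\ell\). This applies an automorphism of \(G\) to their values, and multiplies cost and size by \(s^2\).

\begin{lemma}\label{lem:words}
For each \(\eta>0\), there are words \(u,v\) such that \(\cost(u)-\cost(v)=q\), \(\size(v)<\eta\), and \(u(z)=v(z)\) for all \(z\in Z\).
\end{lemma}
\begin{proof}
Write \(\gamma_1\supset\gamma_2\supset\cdots\) for the lower central series of a group. We first arrange that the values agree modulo \(\gamma_{|Z|}(G)\). Take \(\nu\) from Lemma \ref{lem:weights}, and a positive integer \(n\) with \(n\nu\) integer-valued. List the positive and negative parts of \(n\nu\), with multiplicity, as \(\ell_1,\dots,\ell_p\) and \(\ell'_1,\dots,\ell'_p\). Since \(E_z\nu=0\), the lists do have the same length, and their values at each \(z\in Z\) are permutations of one another.

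In the free group on \(g_1,\dots,g_p\), define
\[\omega_1=g_1\cdots g_p,\qquad\omega_{j+1}=\prod_{\pi\in S_p}\omega_j(g_{\pi(1)},\dots,g_{\pi(p)}),\]
with the product in any fixed order. Then \(\omega_j\) is invariant modulo \(\gamma_{j+1}\) under permutations of the generators. Indeed, this is clear for \(j=1\). If it holds for \(j\), then the factors of \(\omega_{j+1}\) agree modulo \(\gamma_{j+1}\), so commute modulo \(\gamma_{j+2}\), and permuting the generators merely permutes these factors.

Each generator occurs in \(\omega_{|Z|}\) the same number of times, say \(n'\). Substitute our two lists into the \((nn')\)th power of \(\omega_{|Z|}\), and rescale by \(1/(nn')\). The resulting words \(u,v\) have the required costs and size, and \(u(z)v(z)^{-1}\in\gamma_{|Z|}(G)\) for all \(z\in Z\).

Next we claim that a word of arbitrarily small size can take any prescribed values at two distinct points \(y,z\). Let \(a_0,\dots,a_N\) be an arithmetic progression with fixed endpoints, and choose columns \(\lambda_i\) with \(\lambda_i(y)=a_{i-1}\), \(\lambda_i(z)=a_i\), and \(|\lambda_i|=O(1/N)\). The word
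\[\lambda_N[a_{N-1}]^{-1}\lambda_{N-1}[a_{N-2}]^{-1}\cdots\lambda_1[a_0]^{-1}\]
has size \(O(1/N)\), value \(1\) at \(y\), and value \([a_N][a_0]^{-1}\) at \(z\). The latter can be any generator or its inverse. Concatenating such words and a constant proves the claim.

Now fix \(z\in Z\). For \(S\subset Z\setminus\{z\}\), let \(H_S\) be the set of \(g\in G\) for which there are words \(f,f'\), of equal cost and arbitrarily small size, that agree on \(S\) and have \(f(z)^{-1}f'(z)=g\). By prefixing a constant to both, we may always take \(f(z)=1\). Concatenating and swapping then show that \(H_S\) is a subgroup, and constant words show that \(H_\emptyset=G\).

Let \(f,f'\) be such words for \(g\in H_S\), and take \(y\in Z\setminus(S\cup\{z\})\) and \(g'\in G\). Choose a word \(h\) of small size with \(h(y)=f(y)^{-1}\) and \(h(z)=g'\). As in Mal'cev's semigroup laws for nilpotent groups, consider
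\[fhf'\qquad\text{and}\qquad f'hf.\]
These have equal cost, agree on \(S\), and both take the value \(f'(y)\) at \(y\). At \(z\) their values are \(g'g\) and \(gg'\). Hence \(H_{S\cup\{y\}}\supset[H_S,G]\), and by induction \(H_{Z\setminus\{z\}}\supset\gamma_{|Z|}(G)\).

We may therefore replace \(u,v\) by \(fu,f'v\), where \(f,f'\) have equal cost and small size, agree on \(Z\setminus\{z\}\), and satisfy \(f(z)=1\) and \(f'(z)=u(z)v(z)^{-1}\). This makes the values equal at \(z\), and preserves equality, or congruence modulo \(\gamma_{|Z|}(G)\), at the other points. We do this for each \(z\) in turn.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:W}]
By the Hales--Jewett theorem \cite{hj}, there is a perfect square \(N\) such that every \(r\)-colouring of \(Z^N\) contains a monochromatic combinatorial line. By Lemma \ref{lem:words} and rescaling, there are words \(u,v\) that agree on \(Z\), with
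\[\cost(u)-\cost(v)=q/N,\qquad\size(v)<N^{-2}.\]
The form \(p=q/N-N\cost(v)\) then has \(\bar p\) positive definite. So \(U=\R\times V\) is a space under the form \(q_U(a,x)=a\sq+p(x)-p(0)\). Let \(U^\infty\) be the set of finitely supported sequences in \(U\), and let \(Q:U^\infty\to T\) be the sum of \(q_U\) over the coordinates.

We claim that for every \(r\)-colouring of \(U^\infty\), there is an affine map \(\iota:V\to U^\infty\) such that \(\iota(Z)\) is monochromatic and \(Q\circ\iota-q\) is constant.

Let \(S\) be the semigroup of finite strings over \(U\), coloured by padding each string with zeros. Let \(\beta S\) be its semigroup of ultrafilters, in which \(C\in gg'\) if and only if \(\{s:s^{-1}C\in g'\}\in g\), where \(s^{-1}C=\{s':ss'\in C\}\). Each ultrafilter contains exactly one colour class, and so has a colour. There is an idempotent \(e\in\beta S\) for which \(e(\beta S)e\) is a group; any minimal idempotent will do \cite[Chapters 1, 2, and 4]{hs}. For \(\sigma\in U\), write \(\langle\sigma\rangle=e\sigma e\), and map \(G\) into this group by
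\[[a]\longmapsto\langle(a,0)\rangle\langle(0,0)\rangle^{-1}.\]
Interpreting values of words through this map, set \(F_z=v(z)^N\langle(0,z)\rangle\), and give \((z_1,\dots,z_N)\in Z^N\) the colour of \(F_{z_1}\cdots F_{z_N}\).

Take a monochromatic line, with \(k\) variable positions, say. Each variable position contributes \(N\cost(v)+p=q/N\) to the form, up to a constant. In the first of them, replace \(N-k\) of the copies of \(v\) by \(u\). This changes no value on \(Z\), and raises the total to \(q\). Expanding the product, we obtain ultrafilters \(g_0,\dots,g_n\) and affine maps \(\phi_1,\dots,\phi_n:V\to U\) such that \(\sum q_U\circ\phi_i-q\) is constant, and such that one colour class \(C\) belongs to
\[g_0\,\phi_1(z)\,g_1\cdots\phi_n(z)\,g_n\]
for every \(z\in Z\). Since \(Z\) is finite, there is a single string \(s_0\) such that \((s_0\phi_1(z))^{-1}C\in g_1\phi_2(z)\cdots g_n\) for every \(z\in Z\). Continuing, we find strings \(s_0,\dots,s_n\) with \(s_0\phi_1(z)s_1\cdots\phi_n(z)s_n\in C\) for every \(z\in Z\). The map \(\iota(x)=s_0\phi_1(x)s_1\cdots\phi_n(x)s_n\) proves the claim.

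If \(Q\circ\iota=q+\tau\), then \(\iota(Z)\subset Q^{-1}(\tau)\). The sets \(Q^{-1}(\tau)\) are disjoint, and can be coloured independently. So there is a single \(\tau\) for which the claim holds, for every colouring, with \(Q\circ\iota=q+\tau\). By compactness, finitely many such maps \(\iota\) suffice, and their images lie in a finite power of \(U\). Give this the form \(Q-\tau\), and let \(W\) be the union of the sets \(\iota(Z)\).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let \(X\) be a labelled configuration in \((V,q)\), and suppose that \(Z=X_0\) is non-empty. For rational \(c>0\), write \(Z(c)\) for the set \(Z\) in the space \((V,cq)\). Call a coloured labelled copy of \(X\) \emph{good} if its level \(0\) is isolated.

\begin{lemma}\label{lem:isolate}
There are a positive integer \(n\) and a labelled configuration \(P\) such that every colouring of \(P\) contains a good copy of \(X\) or a monochromatic labelled copy of \(Z(1/n)\).
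\end{lemma}
\begin{proof}
List as \((x_1,x'_1),\dots,(x_k,x'_k)\) all ordered pairs of distinct points of \(X\) whose first member is in \(Z\). Choose affine functions \(\lambda_i\) on \(V\) with \(\lambda_i(x_i)=1\) and \(\lambda_i(x'_i)=0\). For \(i=1,\dots,k\) in turn, apply Lemma \ref{lem:W} to \(Z\) with \(r_i=|W^1|\cdots|W^{i-1}|\) colours, obtaining \(W^i\) in a space \((V_i,q_i)\).

In an expression for \(q_i\), multiply the constant term of each affine function by a new variable \(s\), and add \(Cs\sq\), where \(C\) is a large integer. This gives a form \(q'_i\) which makes \(V_i\times\R\) a space, and which satisfies
\[q'_i(sw,s)=s\sq\big(q_i(w)+C\big).\]
For large \(n\), the form
\[q(x)-\frac Cn\sum_i\lambda_i(x)\sq+\frac1n\sum_iq'_i(w_i,s_i)\]
makes \(V\times\prod_i(V_i\times\R)\) a space. Since \(q_i\) vanishes on \(W^i\), each \(w\in W^1\times\dots\times W^k\) gives an embedding of \((V,q)\) in this space, namely
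\[\iota_w(x)=\Big(x,\big(\lambda_i(x)w_i,\lambda_i(x)\big)_{i=1}^k\Big).\]
Let \(P\) be the union of the sets \(\iota_w(X)\), and take a colouring with no monochromatic labelled copy of \(Z(1/n)\).

Fix \(i\), and fix \(w_j\) for all \(j\neq i\). Call \(w_i\in W^i\) \emph{bad} if \(\iota_w(x_i)\) and \(\iota_w(x'_i)\) have the same colour. The point \(\iota_w(x'_i)\) does not depend on \(w_i\), while \(w_i\mapsto\iota_w(x_i)\) is the restriction of an embedding of \((V_i,q_i/n)\). Hence the bad set contains no labelled copy of \(Z\), and so \(r_i\) bad sets cannot cover \(W^i\).

Now choose \(w_k,\dots,w_1\) in that order, taking \(w_i\) outside the bad sets for all \(r_i\) possible values of \((w_1,\dots,w_{i-1})\). Then \(\iota_w(X)\) is good.
\end{proof}

We will use the following observation twice. Given labelled configurations \(P\) and \(W\), we can enlarge \(W\) so that every labelled copy of \(P_0\) in the original \(W\) is level \(0\) of a labelled copy of \(P\). Indeed, embeddings are defined on the whole ambient space, so we may fix one embedding \(\iota\) for each of the finitely many copies, and add \(\iota(P)\).

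\begin{proof}[Proof of Theorem \ref{thm:levels}]
It is enough to show that for every \(X\) and \(t\), some \(Y\) forces a labelled copy of \(X\) whose level \(t\) is monochromatic or isolated. For we may apply this to \(X\) at its first level, then to the resulting \(Y\) at the second level of \(X\), and so on, and pass to nested copies. By subtracting \(t\) from the forms, we may assume that \(t=0\).

Take \(n\) and \(P\) from Lemma \ref{lem:isolate}. For \(j=1,\dots,n\), we construct \(Y^j\) such that every colouring of \(Y^j\) with no good copy of \(X\) contains a monochromatic labelled copy of \(Z(j/n)\). Set \(Y^1=P\). Given \(Y^j\), apply Lemma \ref{lem:W} to \(P_0\) with \(|Y^j|^{|Z|}\) colours to obtain \(W\), enlarge it to \(W'\) as in the observation, and set \(Y^{j+1}=Y^j\times W'\).

Consider a colouring of \(Y^{j+1}\) with no good copy of \(X\). For \(w\in W\), the set \(Y^j\times\{w\}\) is a labelled copy of \(Y^j\), because \(w\) lies in level \(0\). So there is an embedding \(\iota\) of \((V,jq/n)\) with \(\iota(Z)\subset Y^j\) and \(\iota(Z)\times\{w\}\) monochromatic. Colour \(w\) by \(\iota|_Z\). We obtain a labelled copy \(P'\subset W'\) of \(P\), and a single \(\iota\), such that \(\iota(Z)\times\{w\}\) is monochromatic for every \(w\in P'_0\).

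Fix \(z\in Z\). As \(\iota(z)\) lies in level \(0\), the set \(\{\iota(z)\}\times P'\) is a labelled copy of \(P\). So there is an embedding \(\iota'\) of \((V,q/n)\) with \(\iota'(Z)\subset P'_0\) and \(\{\iota(z)\}\times\iota'(Z)\) monochromatic. Then \(\iota(Z)\times\iota'(Z)\) is monochromatic, and \(x\mapsto(\iota(x),\iota'(x))\) gives the required copy of \(Z((j+1)/n)\).

Thus \(Y^n\) forces a good copy of \(X\) or a monochromatic labelled copy of \(X_0\). Enlarging it as in the observation completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given a partial colouring of \(T\), give \(x\in\R^n\) the colour of \(\sum x_i\sq\) if this is coloured, and a colour of its own otherwise. The values of \(\sum x_i\sq\) on a copy of \(A\) or \(B\) form a pattern. A monochromatic copy of \(A\) thus gives a monochromatic pattern, as \(|A|\geq2\), and a rainbow copy of \(B\) gives a rainbow pattern. This proves the `only if' parts of (i) and (ii).

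Now suppose that the condition in (i) holds. Partial colourings of \(T\) correspond to symmetric transitive relations, which form a compact subset of \(\{0,1\}^{T\times T}\). So the condition is already met by a finite list of patterns of \(A\) and \(B\), arising from spaces \((V_1,q_1),\dots,(V_k,q_k)\), say. Put \(\tau_i=-\sum_{j\neq i}q_j(0)\). For a large integer \(C\), the form
\[\sum_i\Big(q_i(x_i)+\tau_is_i\sq+C\,s_i\odot(s_i-1)\Big)\]
makes \(V_1\times\dots\times V_k\times\R^k\) a space. The maps \(x_i\mapsto(0,\dots,x_i,\dots,0,\mathbf e_i)\) embed the \((V_i,q_i)\) in it disjointly. Let \(X\) be the union of the corresponding copies of \(A\) and \(B\).

By Theorem \ref{thm:levels}, for large \(n\) every colouring of \(\R^n\) contains a copy of \(X\) whose levels are monochromatic or isolated. Give \(t\in T\) the colour of level \(t\) if this is non-empty and monochromatic, and leave \(t\) uncoloured otherwise. Our list contains a monochromatic pattern of \(A\) or a rainbow pattern of \(B\). In the first case the corresponding copy of \(A\) is monochromatic. In the second the copy of \(B\) is rainbow, since two points of the same colour must both lie in monochromatic levels. This proves (i). For (ii) we argue in the same way, but list each pattern \(r+1\) times, so that no non-empty level can be isolated.

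For (iii), note that \(m\) takes patterns to real patterns. It suffices to find \(\sigma:\R\to T\) taking real patterns of \(A\) and \(B\) to patterns, as we can then pull colourings back in both directions.

Let \(F\subset\R\) be a number field containing all the algebraic coordinates of \(A\) and \(B\). The ring \(F\otimes_\Q F\) is a product of fields, and multiplication is the projection to one factor. Let \(\theta\) be the identity element of that factor. It is symmetric, so lies in \(T\), and it satisfies \(m(\theta)=1\) and \((a\otimes1)\theta=(1\otimes a)\theta\) for \(a\in F\). Set \(\sigma(y)=\theta\cdot(1\odot y)\), so that \(m(\sigma(y))=y\). Given \(y(x)=|x|^2+\sum u_ix_i+c\), define
\[q(x)=\theta\cdot\Big(\sum x_i\sq+\sum u_i\odot x_i+1\odot c\Big).\]
Then \(m\circ q=y\), and \(q(a)=\sigma(y(a))\) whenever \(a\) has coordinates in \(F\). This deals with algebraic configurations. If \(A\) is tame of the second kind, then for each \(a\in A\) there are affine functions \(\ell_a,\ell'_a\) such that \(\ell_a\odot\ell'_a\) is \(1\) at \(a\) and \(0\) on the rest of \(A\). The form
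\[q'=q+\sum_{a\in A}\big(\sigma(y(a))-q(a)\big)\,(\ell_a\odot\ell'_a)\]
then has \(m\circ q'=y\) and \(q'(a)=\sigma(y(a))\) for all \(a\in A\). The same applies to \(B\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anyB}]
We may assume that \(|A|\geq2\). We first recall the argument, from \cite{openai} and going back to \cite{egmrss}, that zero is a pattern of \(A\). The patterns form an affine subspace of \(T^A\) which is invariant under adding constant families. If it misses zero, then there are \(\Q\)-linear maps \(\phi_a:T\to\Q\) such that \(\sum_a\phi_a=0\), and \(\sum_a\phi_a(t_a)=\frac12\) for every pattern \((t_a)\). Divide \(\R/\Z\) into \(2|A|\) equal half-open arcs, and colour \(t\) by the list of arcs containing the numbers \(\phi_a(t)\). For a monochromatic family, \(\sum_a\phi_a(t_a)\) is at distance less than \(\frac12\) from an integer. So no pattern is monochromatic, and \(A\) is not Ramsey, a contradiction.

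Hence every constant family is a pattern of \(A\). A partial colouring which colours some element therefore admits a monochromatic pattern of \(A\), and under the empty colouring every pattern of \(B\) is rainbow. Now apply Theorem \ref{thm:main}.
\end{proof}

Since zero is a pattern of every Ramsey set \(A\), Lemma \ref{lem:W} also shows that for every \(r\), some Ramsey set contains a monochromatic copy of \(A\) under every \(r\)-colouring. Sagdeev \cite{sagdeev} suggested that this should follow from \cite{openai}, and noted that it implies Graham's conjecture that Ramsey sets are sphere-Ramsey.

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

Let \(a_1,\dots,a_k\in\R^d\) be in general position, where \(k=d+2\geq3\). Up to scaling, there is a unique affine dependence \(\sum\lambda_ia_i=0\), \(\sum\lambda_i=0\), and every \(\lambda_i\) is non-zero. Writing \(b=\sum\lambda_i|a_i|^2\), the real patterns are the solutions of
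\begin{equation}\label{eq:one}
\lambda_1y_1+\dots+\lambda_ky_k=b.
\end{equation}
The configuration is tame: if we split the points other than \(a_i\) into two non-empty groups, then each group lies in a hyperplane missing \(a_i\). We will study \eqref{eq:one} through inverse theorems for sumsets, as Conlon \cite{conlon} did for rainbow solutions modulo a prime.

We need some standard facts about the discrete group \(\R\). A set is \emph{syndetic} if finitely many of its translates cover \(\R\), and \emph{piecewise syndetic} if it contains a translate of each finite subset of some syndetic set. If a finite union is piecewise syndetic, then so is one of its members \cite[Chapter 4]{hs}. A \emph{mean} will be a translation-invariant mean on the bounded functions on \(\R\), and it is \emph{ergodic} if it is extreme among these. The largest and smallest values of \(M(C)\) over means \(M\) are attained at ergodic means, and are denoted by \(d^*(C)\) and \(d_*(C)\). Syndetic sets have \(d_*(C)>0\). All these notions are preserved by affine bijections of \(\R\).

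Let \(K\) be the Bohr compactification of the discrete group \(\R\), with Haar measure \(\mu\). It is connected, as \(\R\) is divisible, and multiplication by a non-zero real extends to an automorphism of \(K\). The \emph{\(M\)-density} of \(C\subset\R\) is the function \(f:K\to[0,1]\), defined almost everywhere, with \(M(1_C\phi)=\int f\phi\,d\mu\) for all continuous \(\phi\) on \(K\). Under the mean obtained by dilating \(M\) by \(\lambda\), the set \(\lambda C\) has density \(f(x/\lambda)\).

For a non-zero character \(\chi:K\to\R/\Z\), a \emph{\(\chi\)-arc} is the indicator function of \(\chi^{-1}(I)\), where \(I\) is an arc of length strictly between \(0\) and \(1\). Its stabiliser is \(\ker\chi\), so it determines \(\chi\) up to sign. Kneser's theorem \cite{kneser} says that if \(S,S'\) have positive measure in a compact connected abelian group, then \(S+S'\) has inner measure at least \(\min\{1,\mu(S)+\mu(S')\}\). Moreover, if it has inner measure \(\mu(S)+\mu(S')<1\), then \(1_S\) and \(1_{S'}\) are almost everywhere \(\chi\)-arcs for the same \(\chi\). The following way of transferring this to densities is well known; see, for example, \cite{griesmer}.

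\begin{lemma}\label{lem:kneser}
Let \(n\geq2\), let \(M_1,\dots,M_n\) be ergodic means, and let \(C_i\subset\R\) have \(M_i(C_i)>0\) and \(M_i\)-density \(f_i\).
\begin{enumerate}
\item[(i)] The \(M_n\)-density of \(C_1+\dots+C_n\) is \(1\) almost everywhere on \(\{f_1*\dots*f_n>0\}\).
\item[(ii)] \(d^*(C_1+C_2)\geq\min\{1,M_1(C_1)+M_2(C_2)\}\). If \(d^*(C_1+C_2)=M_1(C_1)+M_2(C_2)<1\), then \(f_1\) and \(f_2\) are \(\chi\)-arcs for the same \(\chi\).
\end{enumerate}
\end{lemma}
\begin{proof}
By induction, it suffices to prove (i) for \(n=2\). Let \(D\) be the complement of \(C_1+C_2\), and let \(g\) be its \(M_2\)-density. By ergodicity, the eigenfunctions of translation on \(L^2(M_2)\) are the multiples of characters. Their closed span is \(L^2(K)\), and the projections of \(1_D\) and \(1_{C_2}\) to it are \(g\) and \(f_2\). By the spectral theorem,
\[M_2\big(D\cap(C_2+s)\big)=\int g(x)f_2(x-s)\,d\mu(x)+\epsilon(s),\]
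where \(\epsilon\) is the Fourier transform of a measure without atoms. Wiener's lemma gives \(M_1(|\epsilon|)=0\). The left side vanishes for \(s\in C_1\). Multiplying by \(1_{C_1}(s)\) and applying \(M_1\), we get \(\int g\cdot(f_1*f_2)\,d\mu=0\), as required.

For (ii), let \(S_i=\{f_i>0\}\). Then \(\mu(S_i)\geq M_i(C_i)\), with equality only if \(f_i=1_{S_i}\). Choose symmetric neighbourhoods \(U_j\) of zero such that the averages of \(1_{S_1}\) and \(1_{S_2}\) over \(x+U_j\) converge to these functions almost everywhere. Deleting the exceptional points from \(S_1\) and \(S_2\), we have \(S_1+S_2\subset\{f_1*f_2>0\}\). Now apply (i) and Kneser's theorem.
\end{proof}

\begin{lemma}\label{lem:syndetic}
Suppose that \(\R\) is coloured with exactly \(j\) colours, and that every colour class is syndetic.
\begin{enumerate}
\item[(i)] If \(j<k\), or if \(j=k\) and the \(|\lambda_i|\) are not all equal, then \eqref{eq:one} has a monochromatic solution.
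\item[(ii)] If \(j=k\), then \eqref{eq:one} has a rainbow solution.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that \(C_1,\dots,C_k\) are syndetic sets, and that no solution has \(y_i\in C_i\) for all \(i\). Then \(\sum_{i<k}\lambda_iC_i\) misses \(b-\lambda_kC_k\), so Lemma \ref{lem:kneser}(ii) gives
\begin{equation}\label{eq:sum}
\sum_{i<k}d^*(C_i)\leq d^*(\lambda_1C_1+\lambda_2C_2)+\sum_{2<i<k}d^*(C_i)\leq1-d_*(C_k)<1.
\end{equation}
We are free to reorder the coefficients before applying this.

For (i), suppose that there is no monochromatic solution, and take every \(C_i\) to be the class \(C\) with the largest \(d^*(C)\). As \(1-d_*(C)\leq(j-1)d^*(C)\), we must have \(j=k\), and the first two inequalities in \eqref{eq:sum} are equalities. Take an ergodic \(M\) with \(M(C)=d^*(C)\), and apply Lemma \ref{lem:kneser}(ii) to its dilates. The \(M\)-density of \(C\) is then a \(\chi\)-arc, where \(\chi(\lambda_1x)=\pm\chi(\lambda_2x)\) identically. Since \(\chi\neq0\), this gives \(|\lambda_1|=|\lambda_2|\). The same holds for any two coefficients, a contradiction.

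For (ii), let \(C_1,\dots,C_k\) be the classes, and suppose that there is no rainbow solution. Take an ergodic \(M\) with \(M(C_k)=d_*(C_k)\), and let \(f_i\) be the \(M\)-density of \(C_i\). As \(\sum M(C_i)=1\), \eqref{eq:sum} gives
\[d^*(\lambda_1C_1+\lambda_2C_2)=M(C_1)+M(C_2)<1.\]
So \(f_1\) is a \(\chi_1\)-arc and \(f_2\) is a \(\chi_2\)-arc, where \(\chi_1(\lambda_2x)=\pm\chi_2(\lambda_1x)\). Exchanging the coefficients, we also have \(\chi_1(\lambda_1x)=\pm\chi_2(\lambda_2x)\). Thus \(\chi_1(\lambda_1^2x)=\pm\chi_1(\lambda_2^2x)\), whence \(|\lambda_1|=|\lambda_2|\) and \(\chi_1=\pm\chi_2\). This applies to any two coefficients and any two classes other than \(C_k\). So after scaling, half the coefficients are \(1\) and half are \(-1\), and in particular \(k\geq4\). Moreover, \(f_1,\dots,f_{k-1}\) are \(\chi\)-arcs for a single \(\chi\). The underlying arcs have disjoint interiors, so their centres \(c_i\in\R/\Z\) are distinct.

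Take any signs \(\epsilon_1,\dots,\epsilon_{k-1}\) with sum \(1\). Then \(C_k\) misses \(\sum\epsilon_iC_i-b\). Apply Lemma \ref{lem:kneser}(i), with a positive summand placed last. It shows that \(f_k\) vanishes almost everywhere on the preimage of the arc with centre \(\sum\epsilon_ic_i-\chi(b)\) and length \(1-M(C_k)\). Since \(\int f_k\,d\mu=M(C_k)\), it follows that \(f_k\) is the complementary \(\chi\)-arc. Hence \(\sum\epsilon_ic_i\) does not depend on the signs. Swapping two opposite signs shows that \(2c_1=2c_2=2c_3\), which is impossible for three distinct points of \(\R/\Z\).
\end{proof}

We will take limits of translates of a colouring, regarded as an equivalence relation on \(\R\), while keeping track of finitely many named classes. As \(\sum\lambda_i=0\), this creates no monochromatic or rainbow solution where there was none. Named syndetic classes remain syndetic. If a set is not syndetic, then its complement contains a translate of every finite set, so it disappears in a suitable limit. In particular, every finite colouring has a limit whose classes are all syndetic.

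\begin{lemma}\label{lem:equation}
Every partial colouring of \(\R\) admits a monochromatic or rainbow solution of \eqref{eq:one}.
\end{lemma}
\begin{proof}
If \(t\) is uncoloured, then the solution with \(y_1=\dots=y_{k-1}=t\) is rainbow. So a counterexample colours every point. It has fewer than \(k\) syndetic classes, or else we could merge classes and apply Lemma \ref{lem:syndetic}(ii). Take a counterexample with as many syndetic classes as possible, and let \(D\) be the union of its other classes. Then \(D\) is syndetic, since otherwise a limit would contradict Lemma \ref{lem:syndetic}(i).

It suffices to find a piecewise syndetic set \(E\), each finite subset of which has a monochromatic translate in \(D\). For then some syndetic set has the same property, and a limit gives a counterexample with one more syndetic class. If some class in \(D\) is piecewise syndetic, we take it as \(E\).

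Otherwise, no finite union of classes in \(D\) is piecewise syndetic, so \(D\) contains infinitely many classes. Fix \(k-3\) points \(y_4,\dots,y_k\in D\) of distinct colours. Deleting their classes from \(D\) leaves a piecewise syndetic set \(D'\). Let \(\Phi\subset D'\) be finite, and let \(H\) be the union of the classes meeting \(\Phi\cup\{y_4,\dots,y_k\}\). For \(z\in\Phi\), define the affine bijection \(\psi_z\) so that
\[(\psi_z(y),y,z,y_4,\dots,y_k)\]
solves \eqref{eq:one}. The set \(H\cup\bigcup_z\psi_z^{-1}(H)\) is not piecewise syndetic, so some \(y\in D\) lies outside it. As no solution is rainbow, every \(\psi_z(y)\) has the colour of \(y\). These points form a translate of \(-(\lambda_3/\lambda_1)\Phi\), so we may take \(E=-(\lambda_3/\lambda_1)D'\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The first assertion follows from Lemma \ref{lem:equation} and Theorem \ref{thm:main}(iii).

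When \(k=3\), the \(|\lambda_i|\) cannot all be equal. By passing to a limit and applying Lemma \ref{lem:syndetic}(i), we see that every \(3\)-colouring of \(\R\) admits a monochromatic solution of \eqref{eq:one}. So every collinear triple is \(3\)-Ramsey.

Now take four points not all on a line. If they form a simplex, then they are tame and every family is a real pattern, so they are canonically Ramsey. If they are coplanar with no three on a line, then the first assertion applies. There remains a collinear triple with a point off its line. This set is tame, and its real patterns consist of a solution of \eqref{eq:one}, with \(k=3\), and an arbitrary fourth value. A partial colouring with no monochromatic real pattern has no monochromatic solution, and so has a rainbow solution. By the previous paragraph, it also has an uncoloured point or at least four colours. Either way, the rainbow solution extends to a rainbow real pattern.
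\end{proof}

\section{Further questions}

A canonically Ramsey set \(A\) must be \((|A|-1)\)-Ramsey, and one might hope that this simpler condition is also sufficient. It is not.

\begin{proposition}
Some configuration \(A\) is \(|A|\)-Ramsey but not canonically Ramsey.
\end{proposition}
\begin{proof}
Let \(h\) be a large integer, let \(i\) and \(j\) range over \(1\leq i\leq h^3\) and \(0\leq j\leq h\), and put \(L=\sum_{i,j}2^j\). Let \(A_1\) consist of orthonormal vectors \(\mathbf e_{ij}\) and the point \(L^{-1}\sum_{i,j}2^j\mathbf e_{ij}\). For some \(b>0\), its real patterns are the solutions of
\begin{equation}\label{eq:two}
\sum_{i,j}2^j(y_{ij}-y_0)=b.
\end{equation}
Divide \(\R/\Z\) into \(2L\) equal half-open arcs, and let \(c(y)\) be the arc containing \(y/2b\). Under the colouring \(c\), there is no monochromatic solution of \eqref{eq:two}, as this would put \(\frac12\) at distance less than \(\frac12\) from an integer.

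However, every \(2^h\)-colouring of \(\R\) admits one. Passing to a limit, we may take a syndetic class \(C\) and an ergodic mean \(M\) with \(\rho=M(C)\geq2^{-h}\). Let \(f\) be the \(M\)-density of \(C\). We claim that for each character \(\chi\neq0\), some \(j\) has
\[|\hat f(2^j\chi)|\leq\Big(1-\frac1{16h}\Big)\rho.\]
If not, then by Markov's inequality, for each \(j\) all but \(\rho/4h\) of the mass of \(f\) is sent by \(2^j\chi\) into an open arc of length \(\frac14\). These \(h+1\) conditions together confine \(\chi\) to an arc of length \(2^{-h}/4\), whose preimage cannot carry mass \(\rho/2\). This proves the claim. Parseval's identity now gives
\[\sum_{\chi\neq0}\prod_{i,j}\frac{|\hat f(2^j\chi)|}{\rho}\leq\frac1\rho\Big(1-\frac1{16h}\Big)^{h^3-2}<1.\]
So the convolution of the functions \(f(x/2^j)\), over all \(i,j\), is positive everywhere. By Lemma \ref{lem:kneser}(i), the sumset \(\sum_{i,j}2^jC\) has \(d^*=1\), and so meets the syndetic set \(b+LC\), as required.

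Next let \(N\) be the least integer with \(N^{29}>2L\). Consider three non-collinear points of \(\{1,\dots,N\}^{30}\), and split the coordinates into three blocks of ten. Translate the triple so that its first, second, and third points vanish on the first, second, and third blocks respectively. There are \(O(N^{20})\) points that can arise. Translate again, by a vector supported on two coordinates, so that the three points have equal norms. This amounts to solving two independent linear equations, and by Cramer's rule there are \(O(N^8)\) rational vectors that can arise. Hence some \(P\subset\Q^{30}\) of size \(O(N^{28})\) contains, for every such triple, a translate whose points have equal norms.

Let \(A_2=\{(x,\mathbf e_{|x|}):x\in P\}\), with a new basis vector for each norm that occurs. Its real patterns are the families \(\phi(x)+g(|x|)\), with \(\phi\) linear and \(g\) arbitrary. These include all constant families, and we claim that none is rainbow under \(c\). Indeed, \(c\circ\phi\) is constant on more than \(N\) points of \(\{1,\dots,N\}^{30}\), and hence on a non-collinear triple. On the corresponding triple in \(P\), the values of the pattern, divided by \(2b\), lie in a translate of one of our arcs. So they receive at most two colours.

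Finally, let
\[A=\{(a,0,0):a\in A_1\}\cup\{(0,a,1):a\in A_2\}.\]
This set has rational coordinates, and its real patterns are the pairs of real patterns of \(A_1\) and \(A_2\). By Theorem \ref{thm:main}(iii), it is \(2^h\)-Ramsey, and \(c\) shows that it is not canonically Ramsey. As \(L=O(h^32^h)\), we have \(|A|=O(h^4+L^{28/29})<2^h\) for large \(h\).
\end{proof}

The criterion in Theorem \ref{thm:main} is linear and does not involve the dimension, but it still quantifies over colourings, and we have not reduced it to a finite test.

\begin{question}
Is there an algorithm which decides whether a configuration with rational coordinates is canonically Ramsey?
\end{question}

The smallest configurations for which we have not evaluated the criterion are the following.

\begin{question}
Which sets of four collinear points are canonically Ramsey?
\end{question}

\end{document}
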